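\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ot}{\otimes}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Kh}{\mathit{Kh}}

\title{Twisted extended Frobenius algebras and link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions, over any commutative ring, for a sign-twisted cube of resolutions to define a homology theory for stable equivalence classes of link diagrams on surfaces. The solutions include the theories of Turaev--Turner and of Manturov. They also include a new deformation of Khovanov's original theory, in which the nonorientable saddle acts nontrivially over $\bQ$. This yields an operator on integral virtual Khovanov homology which strictly refines the invariant and bounds the virtual genus from below. The deformation cannot be extended to second order in characteristic other than two, however the edges of the cube are rescaled.
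\end{abstract}

\maketitle

\section{Introduction}

Our objects are oriented link diagrams on closed oriented surfaces. Two diagrams are \emph{stably equivalent} if one can pass between them by Reidemeister moves, by homeomorphisms, and by attaching or removing handles away from the diagram. The equivalence classes are Kauffman's virtual links \cite{Ka,CKS}.

Khovanov's complex \cite{Kh1} of a planar diagram is assembled from a cube of smoothings. Each edge of the cube merges two circles or splits one, and so carries the product or coproduct of a Frobenius algebra $V$. On a surface there is a third kind of edge, along which one circle becomes one circle. We call it a \emph{M\"obius edge}. To extend Khovanov's construction one has to decide what to put on these edges.

Manturov \cite{M1} put zero on them, working over $\FF$. Turaev and Turner \cite{TT} used multiplication by an element $\theta\in V$, coming from an unoriented topological quantum field theory. Their main theorem \cite[Theorem 4.4]{TT} produces a link homology from elements $\lambda,\mu,\beta,a,t$ of a commutative ring, with $a$ invertible, such that
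\begin{equation}\label{eq:TT}
\mu\beta=\lambda\beta=0,\qquad 2a\lambda\mu-a^2\mu^2\lambda^2-a^2\mu^4t=2 .
\end{equation}
Over $\bQ$ none of these theories extends Khovanov's. Manturov \cite{M2,M3} then found an integral extension by making circles anticommute, again with zero on the M\"obius edges; see also Dye, Kaestner and Kauffman \cite{DKK}. Tubbenhauer \cite{Tu} recast this construction in terms of cobordisms and classified the rank-two algebras with $\epsilon(1)=0$ to which his version applies. In his theories $\theta$ can be nonzero, but $2\theta=0$. Rushworth's doubled construction \cite{Ru} changes the chain groups, does not come from a field theory, and lies outside the present discussion. (I have not been able to consult the recent preprint \cite{Ni}.)

We treat commuting and anticommuting circles together, using a scalar $\pi$ with $\pi^2=1$, much as Putyra \cite{Pu} treats even and odd Khovanov homology together. The new idea is to orient the circle produced by a M\"obius edge by means of the band that produces it, and to give this edge a sign depending on the number of circles. The requirement $2\theta=0$ then weakens to $2\,\theta\ot\theta=0$, which has nonzero solutions in characteristic zero.

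The paper is arranged as follows. Section~\ref{sec:alg} introduces \emph{saddle data}. Such a datum consists of a projective module $V$, an involution $\phi$, and linear maps $m,\Delta,\eta$ for the three kinds of edge, subject only to the symmetries of a saddle. There we determine when the resulting maps commute. Section~\ref{sec:complex} constructs the complex and proves its invariance. Section~\ref{sec:homology} contains the main result.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{Let $R\ne0$ be a commutative ring and let $\pi\in R$ satisfy $\pi^2=1$. A saddle datum $(V,\phi,m,\Delta,\eta)$ defines a link homology for stable equivalence classes if and only if $V$ is a commutative Frobenius algebra of rank two with product $m$ and coproduct $\Delta$, the map $\phi$ is an algebra involution, and $\eta$ is multiplication by an element $\theta$, where}
\[
\epsilon\phi=\pi\epsilon,\qquad \theta\phi(v)=\theta v,\qquad
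\theta^2=m(\phi\ot\Id)\Delta(1),\qquad \pi\,\theta\ot\theta=\theta\ot\theta .
\]

\medskip
The module $V$ need not be free, and $\epsilon(1)$ need not vanish. The theorem of Turaev and Turner is the part of the ``if'' direction in which $\pi=1$, $V$ is free and $\epsilon(1)=0$.

The remainder of Section~\ref{sec:homology} concerns the new solution $V=R[x]/(x^2)$, $\pi=-1$, $\theta=\mu x$ over $R=\bZ[\mu]/(2\mu^2)$. It gives an invariant operator $\Theta$ of bidegree $(1,-1)$ on Manturov's integral homology. This operator separates two links whose complexes agree in all the theories of \cite{TT,M2,Tu}, and $\Theta^g\neq0$ forces the virtual genus to be at least $g$ (Theorem~\ref{thm:Theta}). One would like to set $\mu=1$. A diagram with five crossings shows that no choice of signs permits this in characteristic other than two. It follows that, over an algebraically closed field, arbitrary nonzero scalars on the edges admit no further rank-two algebras (Theorem~\ref{thm:scalars}).

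\section{Twisted extended Frobenius algebras}\label{sec:alg}

Throughout, $R\neq0$ is a commutative ring with unit, $\pi\in R$ satisfies $\pi^2=1$, and $P$ denotes the flip $v\ot w\mapsto w\ot v$.

\subsection{Saddle data}

\begin{defn}
A \emph{saddle datum} is a finitely generated projective $R$--module $V$ of constant positive rank, together with a linear involution $\phi$ and linear maps $m\colon V\ot V\to V$, $\Delta\colon V\to V\ot V$ and $\eta\colon V\to V$ such that
\begin{gather*}
mP=m,\qquad P\Delta=\Delta,\qquad m(\phi\ot\phi)=\phi m,\\
(\phi\ot\phi)\Delta=\pi\Delta\phi,\qquad \eta\phi=\eta,\qquad \phi\eta=\pi\eta .
\end{gather*}
\end{defn}

Let $\Gamma$ be a closed $1$--manifold with $k$ components. A \emph{marking} of $\Gamma$ orders and orients the components. Take a copy of $V^{\ot k}$ for each marking, and identify the copies by two rules. Reversing a component applies $\phi$ to its factor. Interchanging two components applies $\pi P$ to their factors. These rules define an action of the group of signed permutations, so they are consistent. We denote the resulting module by $A(\Gamma)$. For $\pi=1$ it is the module of \cite{TT}, and for $\pi=-1$ it is the twisted product of \cite{M2}.

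A \emph{band} $b$ is a rectangle attached to $\Gamma$ along two opposite edges, its \emph{feet}. The other two edges are its \emph{sides}. Surgery replaces the feet by the sides and gives a $1$--manifold $\Gamma_b$. We call $b$ a \emph{merge}, a \emph{split} or a \emph{M\"obius band} according as the number of components falls, rises or is unchanged. A \emph{direction} of $b$ names one foot the tail and the other the head. An oriented side is \emph{forward} if it runs from tail to head, and \emph{backward} otherwise.

Orient the rectangle, give the sides the boundary orientation, and give the feet the opposite one. Exactly one side is then forward. For a merge or a split, these orientations extend over the components of $\Gamma$ and $\Gamma_b$ that meet $b$.

For a directed band we define $S_b\colon A(\Gamma)\to A(\Gamma_b)$ as follows. The components meeting $b$ are placed first, and the others keep their marking.
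\begin{itemize}
\item For a merge, orient as above, put the circle containing the tail first, and set $S_b=m\ot\Id$.
\item For a split, orient as above, put the circle containing the forward side first, and set $S_b=\Delta\ot\Id$.
\item For a M\"obius band, orient the old circle arbitrarily. Orient the new circle so that \emph{both} sides are forward, and set $S_b=\pi^k\,\eta\ot\Id$.
\end{itemize}
In the last case, the two arcs common to the old and the new circle both run from head to tail.

\begin{lem}\label{lem:welldef}
The map $S_b$ depends only on the directed band and is natural for homeomorphisms. Reversing the direction multiplies it by $\pi$.
\end{lem}

\begin{proof}
Reorienting the rectangle replaces $m$ by $\phi m(\phi\ot\phi)=m$, and $\Delta$ by $\pi P(\phi\ot\phi)\Delta\phi=\Delta$. Reorienting the old circle of a M\"obius band replaces $\eta$ by $\eta\phi=\eta$. Reversing the direction replaces the three maps by $\pi mP$, $\pi P\Delta$ and $\phi\eta$. Naturality is clear.
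\end{proof}

\subsection{The algebras}

Frobenius algebras will always be commutative, and projective of constant positive rank over $R$. The counit is $\epsilon$, and the coproduct is the one determined by $\epsilon$.

\begin{defn}
A \emph{$\pi$--extended Frobenius algebra} is a Frobenius algebra $V$ with an algebra involution $\phi$ and an element $\theta$ such that
\begin{itemize}
\item[(E1)] $\epsilon\phi=\pi\epsilon$,
\item[(E2)] $\theta\phi(v)=\theta v$ for all $v\in V$,
\item[(E3)] $\theta^2=m(\phi\ot\Id)\Delta(1)$,
\item[(E4)] $\pi\,\theta\ot\theta=\theta\ot\theta$.
\end{itemize}
\end{defn}

Assume (E1) and (E2). The Frobenius structure with counit $\pi\epsilon$ has coproduct $\pi\Delta$, so $(\phi\ot\phi)\Delta=\pi\Delta\phi$. Moreover
$\epsilon(\phi(\theta v)w)=\pi\epsilon(\theta v\phi(w))=\pi\epsilon(\theta vw)$ for all $w$, whence
\begin{equation}\label{eq:theta}
\phi(\theta v)=\pi\theta v .
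\end{equation}
Thus $\eta(v)=\theta v$ gives a saddle datum. We also have $\phi(\theta^2v)=\theta^2\phi(v)=\theta^2v$, and comparison with \eqref{eq:theta} shows that
\begin{equation}\label{eq:theta2}
\theta^2v\ \text{ is fixed both by $\phi$ and by multiplication by $\pi$.}
\end{equation}
For $\pi=1$ we recover the extended Frobenius algebras of \cite{TT}.

Call a pair of bands \emph{exceptional} if they are M\"obius bands on two different circles. Two bands with all their feet on one circle \emph{cross} if their feet alternate.

\begin{prop}\label{prop:commute}
Assume {\rm(E1)--(E3)}, and let $b,c$ be disjoint directed bands on $\Gamma$. If the pair is not exceptional, then $S_bS_c=\pi S_cS_b$. If it is exceptional, then $S_bS_c=S_cS_b$, and this map is multiplication by $\theta\ot\theta$ on the two circles concerned. Hence {\rm(E4)} gives $S_bS_c=\pi S_cS_b$ in all cases.
\end{prop}

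\begin{proof}
By Lemma~\ref{lem:welldef} we may direct the bands as we please. Components meeting neither band are placed last and omitted from the formulas.

(0) \emph{No component meets both bands.} Place the components meeting $b$ first and those meeting $c$ next. Suppose that there are $j$ of the former when $S_c$ is applied. Then $S_c$ is the local map of $c$, times $\pi^j$, times a factor independent of $j$. For a merge or split, $\pi^j$ arises from moving three circles past these $j$ circles. For a M\"obius band it arises from $\pi^k$. Now $b$ changes the parity of $j$ unless it is a M\"obius band. If it is one, then its own factor $\pi^k$ is altered by $c$ unless $c$ is also a M\"obius band. So the composites differ by $\pi$, except for an exceptional pair, when both equal $\eta\ot\eta$.

In all other cases the two bands and the circles that they meet form a connected set. In cases (1)--(5) the circles and rectangles can be oriented coherently, and we do so.

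(1) \emph{Three circles.} Direct $b$ from the first to the second, and $c$ from the second to the third. Then $S_cS_b=m(m\ot\Id)$ and $S_bS_c=\pi m(\Id\ot m)$.

(2) \emph{Two splits that do not cross.} Order the three resulting circles so that the second meets both bands and the first meets $b$. Put the forward sides of $b$ and $c$ on the first and second circles respectively. Then $S_bS_c=(\Delta\ot\Id)\Delta$ and $S_cS_b=\pi(\Id\ot\Delta)\Delta$.

(3) \emph{A split $b$ and a merge $c$.} Arrange that the tail of $c$ lies on the circle of $\Gamma_b$ containing the backward side of $b$. Then $S_bS_c=\Delta m$ and $S_cS_b=\pi(\Id\ot m)(\Delta\ot\Id)$.

(4) \emph{Two coherent merges from a circle $C$ to a circle $C'$.} Both composites are $\Delta m$, each in its own ordering of the two resulting circles. Each resulting circle passes once from $C$ to $C'$ and once back, so it contains exactly one forward side. The two orderings are therefore opposite, which gives the factor $\pi$.

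(5) \emph{Two crossing splits.} Let the feet occur in the cyclic order: tail of $b$, tail of $c$, head of $b$, head of $c$. The first circle of $\Gamma_b$ contains the head of $c$, while the first circle of $\Gamma_c$ contains the tail of $b$. Hence $S_cS_b=\pi m\Delta$ and $S_bS_c=m\Delta$.

(6) \emph{A M\"obius band $b$ and a merge $c$.} Put the tail of $c$ on the circle meeting $b$. Orient the rectangle $c$ to agree with the new circle of $b$, and use it to orient the two circles of $\Gamma$. Then $S_cS_b=\pi^km(\eta\ot\Id)$ and $S_bS_c=\pi^{k-1}\eta m$.

(7) \emph{A M\"obius band $b$ and a split $c$ that do not cross.} Orient $c$ as in (6), and put its forward side on the circle meeting $b$. Then $S_cS_b=\pi^k\Delta\eta$ and $S_bS_c=\pi^{k+1}(\eta\ot\Id)\Delta$.

(8) \emph{Two incoherent merges from $C$ to $C'$.} By (E2) the orientations of $C$ and $C'$ do not matter. Each composite is $v\ot w\mapsto\pi^{k-1}\theta vw$, when the final circle is oriented so that the sides of the band used last are forward. If this circle passes twice from $C$ to $C'$ along $c$, then it returns twice along $b$. The two orientations are thus opposite, and \eqref{eq:theta} gives the factor $\pi$.

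(9) \emph{Two crossing M\"obius bands.} Each band becomes a split after surgery on the other. So there are two final circles, each containing one side of each band. Each composite is $v\mapsto\pi^k\Delta(\theta v)$ in its own marking. For $S_cS_b$ the circles are oriented so that the sides of $b$ are forward, and the first circle is the one on which the side of $c$ is forward too. The marking for $S_bS_c$ is obtained by exchanging $b$ and $c$. The two markings therefore differ only in the orientation of the second circle. Since $\Delta(\theta v)=(1\ot\theta)\Delta(v)$, equation \eqref{eq:theta} gives $(\Id\ot\phi)\Delta(\theta v)=\pi\Delta(\theta v)$.

(10) \emph{Two M\"obius bands on one circle that do not cross.} Both composites are $\eta^2$, up to $\phi$ and $\pi$.

(11) \emph{A M\"obius band and a split that cross.} Up to $\phi$ and $\pi$, one composite is $\eta^2$ and the other is $m(\phi\ot\Id)\Delta$.

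In (1)--(3), (6) and (7), the required identity follows from the Frobenius relations and the $V$--linearity of $\eta$. For (10) and (11), the relation $\Delta(v)=\Delta(1)(1\ot v)$ and (E3) give $m(\phi\ot\Id)\Delta(v)=\theta^2v$. By \eqref{eq:theta2}, both composites are then multiplication by $\theta^2$, which is unchanged by $\pi$.
\end{proof}

There is a converse. For planar diagrams, the need for a unit and a counit is studied by Cheng and Lei \cite{CL}.

\begin{prop}\label{prop:converse}
Suppose that a saddle datum satisfies $S_bS_c=\pi S_cS_b$ for all pairs of disjoint bands, and that $m$ and the transpose $\Delta^*$ are surjective. Then it comes from a $\pi$--extended Frobenius algebra.
\end{prop}

\begin{proof}
The formulas for the composites in cases (0)--(3), (6) and (11) hold for any saddle datum. By (1)--(3), $m$ is associative, $\Delta$ is coassociative, and $\Delta m=(\Id\ot m)(\Delta\ot\Id)$.

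Since $m$ is onto, $V$ is a finitely generated ideal of the commutative ring $R\oplus V$ with $V^2=V$. Such an ideal is generated by an idempotent, so $V$ has a unit. The same argument applied to $V^*$ gives a counit $\epsilon$. Writing $\Delta(1)=\sum u'\ot u''$, we obtain $v=\sum u'\epsilon(u''v)$. So $V$ is a Frobenius algebra with coproduct $\Delta$.

The relation $m(\phi\ot\phi)=\phi m$ makes $\phi$ an algebra involution. The relation $(\phi\ot\phi)\Delta=\pi\Delta\phi$ makes $\pi\epsilon\phi$ a counit, which gives (E1). By (6), $\eta$ is multiplication by $\theta=\eta(1)$, and $\eta\phi=\eta$ is (E2). Case (11) together with \eqref{eq:theta2} gives (E3). An exceptional pair gives (E4).
\end{proof}

\subsection{Rank-two theories}

Let $V$ be a Frobenius algebra of rank two. Then $R\cdot1$ is a direct summand of $V$, and $N=V/(R\cdot 1)$ is an invertible $R$--module. Let $\omega\in N\ot V$ be the image of $\Delta(1)$.

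\begin{lem}\label{lem:omega}
The $V$--module $N\ot V$ is free on $\omega$. Hence $\omega$ defines an isomorphism $M\to N\ot M$ for every $V$--module $M$.
\end{lem}

\begin{proof}
After localizing we may assume that $V$ has a basis $1,x$. Define $f\in V^*$ by $f(1)=0$ and $f(x)=1$. The form $f(vw)$ has determinant $-1$, so $f(v)=\epsilon(uv)$ for an invertible $u\in V$. Then $(f\ot\Id)\Delta(1)=u$, that is, $\omega=x\ot u$.
\end{proof}

When $V$ is free and $\epsilon(1)=0$, the axioms can be made explicit. Choose a basis $1,x$ and write $x^2=hx+t$. Then $a=\epsilon(x)$ is invertible, and $\Delta(1)=a^{-1}(1\ot x+x\ot1-h\,1\ot1)$.

\begin{prop}\label{prop:param}
The $\pi$--extended structures on this algebra are given by $\phi(x)=\beta+\pi x$ and $\theta=\lambda+\mu x$, subject to $h=\beta-a\lambda^2-a\mu^2t$ and
\begin{equation}\label{eq:rels}
\begin{gathered}
(1+\pi)\beta=0,\qquad \mu\beta=(\pi-1)\lambda,\qquad \lambda\beta=(1-\pi)\mu t,\\
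(1-\pi)\lambda^2=(1-\pi)\lambda\mu=(1-\pi)\mu^2=0,\\
2a\lambda\mu-a^2\mu^2\lambda^2-a^2\mu^4t=1+\pi .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Axiom (E1) says that $\phi(x)=\beta+\pi x$ for some $\beta$. This map is an algebra involution exactly when
\[
(1+\pi)\beta=0,\qquad \beta^2=h\beta,\qquad (1-\pi)h=2\beta .
\]
Given these equations, (E2) amounts to the remaining two relations in the first line of \eqref{eq:rels}. Axiom (E4) is the second line. That line and the first imply $\beta\lambda^2=\beta\mu^2=0$. Axiom (E3) reads
\[
\beta-h+(1+\pi)x=a(\lambda^2+\mu^2t)+a(2\lambda\mu+\mu^2h)x,
\]
which gives the formula for $h$ and the third line. Conversely, \eqref{eq:rels} and the formula for $h$ imply $\beta^2=h\beta$ and $(1-\pi)h=2\beta$, so these two equations are redundant.
\end{proof}

\section{The complex for a link diagram on a surface}\label{sec:complex}

Let $D$ be a diagram with $n_+$ positive and $n_-$ negative crossings, and put $n=n_++n_-$. Number the crossings. A state $s\in\{0,1\}^n$ determines a smoothing $\Gamma_s$, and we write $r(s)$ for the number of its $1$--smoothings. At each crossing $c$ there is a band that turns the $0$--smoothing into the $1$--smoothing. Choose a direction for it. Put $\zeta=-\pi$. For a saddle datum, set
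\[
C^i(D)=\bigoplus_{r(s)=i+n_-}A(\Gamma_s),\qquad
d|_{A(\Gamma_s)}=\sum_{c\,:\,s_c=0}\zeta^{\langle s,c\rangle}S_c ,
\]
where $\langle s,c\rangle$ is the number of $1$--smoothed crossings preceding $c$.

The choices do not affect the isomorphism class. To reverse the band at $c$, multiply the summands with $s_c=1$ by $\pi$. To interchange two consecutive crossings, multiply the summands in which both are $1$--smoothed by $\zeta$.

The contribution to $d^2$ of a face spanned by $b$ and $c$ is a unit times $S_bS_c-\pi S_cS_b$. So $d^2=0$ for every $\pi$--extended Frobenius algebra, by Proposition~\ref{prop:commute}.

Every closed $1$--manifold with disjoint bands occurs as a smoothing of some diagram. Indeed, shrink each band to a four-valent vertex, retaining the cyclic order of its corners. Thicken the graph to an oriented surface and cap off the boundary. At each vertex, the choice of overcrossing makes the given smoothing a $0$--smoothing or a $1$--smoothing, as we wish.

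\begin{prop}\label{prop:invariance}
For a $\pi$--extended Frobenius algebra of rank two, the homotopy type of $C(D)$ depends only on the stable equivalence class of $D$.
\end{prop}

The proof follows the cancellation scheme of Khovanov \cite{Kh1} and Bar-Natan \cite{BN1}. It does not use the local relations of \cite{BN2}, which can fail when $\epsilon(1)\ne0$.

\begin{proof}
The complex uses only the abstract smoothings and bands, so it is unaffected by homeomorphisms and by handles. Consider a Reidemeister move in a disc, and number the crossings in the disc first. For a crossingless tangle $T$, let $C(T)$ be the complex formed from the outer crossings with $T$ inserted in the disc. Then $C(D)$ is a sum of such complexes, with their differentials multiplied by units, joined by the inner saddle maps. Multiplying a differential by a unit does not change the isomorphism class. All the complexes below are bounded and projective, so it suffices to discard acyclic subcomplexes and quotients.

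A directed point $p$ of the diagram, away from the bands, makes each $A(\Gamma_s)$ a $V$--module. Here $V$ acts on the factor of the circle through $p$, oriented in the given direction. All saddle maps are $V$--linear; for M\"obius bands this is (E2). Write $\omega_p\colon C(T)\to N\ot C(T)$ for the isomorphism given by Lemma~\ref{lem:omega}.

If $O$ is a circle in the disc, placed first and oriented clockwise, then $C(O\sqcup T)=V\ot C(T)$, with differential $\pi(\Id\ot d)$. We use two facts.
\begin{itemize}
\item[(a)] A saddle merging $O$ into an arc restricts to an isomorphism on $1\ot C(T)$.
\item[(b)] A saddle splitting off $O$, followed by the projection to $N\ot C(T)$, is an isomorphism.
\end{itemize}
The first holds because $1$ is the unit, and the second by Lemma~\ref{lem:omega}.

\emph{First move.} A positive kink gives $V\ot C(T)\to C(T)$. By (a), the subcomplex $1\ot C(T)\to C(T)$ is acyclic. The quotient is $N\ot C(T)$, which $\omega_p$ identifies with $C(T)$. A negative kink gives $C(T)\to V\ot C(T)$. By (b), the quotient by the subcomplex $1\ot C(T)$ is acyclic. In both cases the surviving term lies in the correct degree.

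\emph{Second move.} Write $C_\sigma$ for the summand with inner state $\sigma$. Number the crossings so that $C_{10}$ contains $O$ and $C_{01}$ is the complex of the simplified diagram. Divide by the acyclic subcomplex consisting of $C_{11}$ and the part of $C_{10}$ in which $O$ is labelled $1$. In the result, $C_{01}$ is a subcomplex, and its quotient is acyclic by (b). The additional negative crossing accounts for the degree.

\emph{Third move.} Given the second move, it suffices to compare the unoriented braids $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$, drawn vertically, with vertical $0$--smoothings. The bands are horizontal rungs. For the first braid, number them from the bottom and direct them from left to right. Let $I$ be the trivial tangle and $e_1,e_2$ the cap--cup tangles, with products read upwards. The inner states give
\begin{gather*}
T_{000}=I,\qquad T_{100}=T_{001}=T_{111}=e_1,\qquad T_{010}=e_2,\\
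T_{110}=e_1e_2,\qquad T_{011}=e_2e_1,\qquad T_{101}=O\sqcup e_1 .
\end{gather*}
Divide by the acyclic subcomplex $1\ot C(e_1)\to C_{111}$. This replaces $C_{101}$ by $N\ot C(e_1)$.

Let $p$ and $q$ be the lower and upper ends of the leftmost strand, both directed upwards. Orient the rungs anticlockwise, so that their lower sides are forward. Both surgeries leading to $T_{101}$ then orient $O$ clockwise. In the surgery from $T_{100}$, the circle $O$ contains the forward side, and the other arc runs upwards through $q$. In the surgery from $T_{001}$, it contains the backward side, and the other arc runs upwards through $p$. Including the signs of the cube, the maps from $C_{100}$ and $C_{001}$ to $N\ot C(e_1)$ are therefore $\zeta\omega_q$ and $\pi\omega_p$.

Let $V\ot V$ act through $p$ and $q$. Each of $\omega_p,\omega_q$ freely generates the $(V\ot V)$--module $N\ot V\ot V$. Hence $\omega_q=\gamma\omega_p$ for an invertible $\gamma\in V\ot V$. Multiplying the two factors shows that $m(\gamma)=1$. So $\gamma$ acts as the identity on $C(I)$ and on $C(e_2)$, where a vertical arc joins $p$ to $q$.

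Since $\zeta=-\pi$, the kernel of $C_{100}\oplus C_{001}\to N\ot C(e_1)$ is the graph $G=\{(y,\gamma y)\}$. The saddle map $S\colon C(I)\to C(e_1)$ satisfies $\gamma S=S\gamma=S$. Therefore
\[
C_{000}\oplus G\oplus C_{010}\oplus C_{110}\oplus C_{011}
\]
is a subcomplex, and its quotient is acyclic by (b).

Identify $G$ with $C(e_1)$ by the first coordinate, and apply $\gamma^{-1}$ to $C_{011}$. This removes the factor $\gamma$ from the map $G\to C_{011}$. It leaves the map $C_{010}\to C_{011}$ unchanged, because $\gamma$ acts trivially on $C(e_2)$. We arrive at a complex
\[
C(I)\longrightarrow C(e_1)\oplus C(e_2)\longrightarrow C(e_1e_2)\oplus C(e_2e_1).
\]
Each of its six inner maps is the saddle map that adds a rung. The coefficient is $\zeta$ if the new rung lies above an existing one, and $1$ otherwise.

This description is symmetric in $e_1$ and $e_2$. The reflected argument reduces $\sigma_2\sigma_1\sigma_2$ to the same complex, with the rungs directed from right to left. By Lemma~\ref{lem:welldef} this multiplies all the inner maps by $\pi$, and so gives an isomorphic complex.
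\end{proof}

\section{Link homology}\label{sec:homology}

\subsection{The classification}

We say that a saddle datum \emph{defines a link homology} if $d^2=0$ for every diagram, and stably equivalent diagrams have homotopy equivalent complexes.

\begin{thm}\label{thm:main}
A saddle datum defines a link homology for stable equivalence classes if and only if it comes from a $\pi$--extended Frobenius algebra of rank two.
\end{thm}

\begin{proof}
Sufficiency is Propositions~\ref{prop:commute} and~\ref{prop:invariance}.

For necessity we begin, as Khovanov does in the planar case \cite{Kh2}, with the two one-crossing diagrams of the unknot. They give the complex $m\colon V\ot V\to V$ in degrees $0,1$ and the complex $\Delta\colon V\to V\ot V$ in degrees $-1,0$. Both are homotopy equivalent to $V$ in degree $0$. Hence $m$ is surjective and, dualizing the second complex, so is $\Delta^*$. The rank $\rho>0$ of $V$ satisfies $\rho^2-\rho=\rho$, so $\rho=2$.

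Every pair of bands occurs as a face of some cube. So $d^2=0$ gives $S_bS_c=\pi S_cS_b$ for all pairs, and Proposition~\ref{prop:converse} applies.
\end{proof}

\begin{cor}
Any elements $\pi,\lambda,\mu,\beta,a,t$ of $R$ satisfying \eqref{eq:rels}, with $\pi^2=1$ and $a$ invertible, define a link homology for stable equivalence classes. Every theory with $V$ free and $\epsilon(1)=0$ is of this form.
\end{cor}

For $\pi=1$ the relations \eqref{eq:rels} reduce to \eqref{eq:TT}, which already imply $2\beta=0$, and the complex is that of \cite{TT}. For $\pi=-1$ and $\theta=0$, the elements $h=\beta$ and $t$ are arbitrary. When $h=t=0$ and $a=1$, this gives Manturov's complex \cite{M2}, his local ordering of the circles playing the part of our direction. Tubbenhauer's algebras have $\pi=-1$ and $2\theta=0$. Thus all of these theories satisfy
\begin{equation}\label{eq:old}
\pi\theta=\theta .
\end{equation}
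Even for $\pi=1$ the theorem applies to further algebras. One example is $\FF[x]/(x^2)$ with $\epsilon(1)=\epsilon(x)=1$, $\phi=\Id$ and $\theta=x$.

\subsection{Link homologies over $\bZ$ and $\bQ$}

\emph{Khovanov's algebra} is $R[x]/(x^2)$ with $\epsilon(1)=0$ and $\epsilon(x)=1$. By Proposition~\ref{prop:param}, it carries the structure
\begin{equation}\label{eq:new}
\pi=-1,\qquad \phi(x)=-x,\qquad \theta=\mu x
\end{equation}
whenever $2\mu^2=0$. Over $\bZ[\mu]/(2\mu^2)$ this violates \eqref{eq:old}. Setting $\mu=0$ gives Manturov's theory. Reducing modulo $2$ and setting $\mu=1$ gives the theory of \cite{TT} over $\FF$ with $x^2=0$ and $\theta=x$.

\begin{prop}
If $2$ is invertible in $R$, every link homology defined by a saddle datum on Khovanov's algebra has the form \eqref{eq:new}, with $\mu^2=0$.
\end{prop}

\begin{proof}
The equation $\phi(x)^2=0$ gives $\beta=0$. Then (E3) reads $(1+\pi)x=\lambda^2+2\lambda\mu x$. Hence $\lambda^2=0$ and $2(1+\pi)=(1+\pi)^2=4\lambda^2\mu^2=0$, so $\pi=-1$. Now (E2) gives $\lambda=0$, and (E4) gives $\mu^2=0$.
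\end{proof}

Consider \eqref{eq:new} over $\bZ[\mu]/(\mu^2)$, and write $d=d_0+\mu d_1$ with $d_0,d_1$ defined over $\bZ$. Here $d_0$ is Manturov's differential, whose homology we denote by $\Kh$. The map $d_1$ is supported on the M\"obius edges, where it sends $1$ to $\pm x$ and $x$ to $0$.

Give $1,x,\mu$ the degrees $1,-1,1$, and shift $A(\Gamma_s)$ by $r(s)+n_+-2n_-$. Then $d$ preserves this second grading. Since $d_0d_1+d_1d_0=0$, the map $d_1$ induces
\[
\Theta\colon \Kh^{i,j}(D)\to \Kh^{i+1,j-1}(D).
\]
Recall that the \emph{virtual genus} of a class is the least total genus of a surface carrying one of its diagrams.

\begin{thm}\label{thm:Theta}
The bigraded $\bZ[\Theta]$--module $\Kh$ is an invariant of stable equivalence classes, with the following properties.
\begin{enumerate}
\item For the virtual trefoil, $\Theta\ot\bQ\neq0$.
\item There are two links whose complexes are isomorphic in every theory satisfying \eqref{eq:old}, and whose bigraded groups $\Kh$ are isomorphic, but for which $\Theta\ot\bQ$ has different ranks.
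\item If $\Theta^g\ne0$, then the virtual genus is at least $g$. For each $g$ there is a link of virtual genus $g$ with $\Theta^g\ot\bQ\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
The operator $\Theta$ is the connecting homomorphism of the sequence
\[
0\to\mu C(D)\to C(D)\to C(D)/\mu C(D)\to0 .
\]
The equivalences of Proposition~\ref{prop:invariance} are linear over $\bZ[\mu]/(\mu^2)$. They also preserve the second grading, since here $\omega=x\ot1$ and $\gamma=1$. This proves invariance.

(1) In the two-crossing diagram of the positive virtual trefoil, the state $00$ is one circle with two crossing M\"obius bands. So $d_0$ vanishes in degree $0$, and there are no boundaries in degree $1$. Hence $\Theta(1)=(\pm x,\pm x)$ has infinite order.

(2) Take one circle with a directed base point $p$ and three M\"obius bands $1,2,3$. Let the feet be met, starting from $p$, in the order
\[
1\,1\,2\,2\,3\,3\qquad\text{or}\qquad 1\,2\,3\,3\,2\,1,
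\]
with each tail before its head. Let $D$ and $D'$ be diagrams having these as their all-zero states. Each has four components, joined by virtual Hopf clasps in a star for $D$ and in a chain for $D'$. Orient them so that all crossings are positive.

In both cubes every smoothing is a single circle and every edge is a M\"obius edge. If \eqref{eq:old} holds, then $\phi(\theta v)=\theta v$, orientations are irrelevant, and $\zeta\theta=-\theta$. Both complexes are then the Koszul complex of $(\theta,\theta,\theta)$ on $V$. In particular $d_0=0$, and the bigraded groups $\Kh$ agree.

To compute $\Theta$, orient every smoothing by the direction at $p$. The arcs of the new circle of a M\"obius band run from head to tail. So the edge of band $c$ leaving the state $s$ sends $1$ to $-\kappa x$, where $\kappa=1$ if the tail of $c$ is met before its head on $\Gamma_s$, and $\kappa=-1$ otherwise. Surgery on a band reverses the arc between its feet that does not contain $p$. For $D$ it follows that $\kappa=1$ always. For $D'$ it follows that $\kappa=(-1)^{\langle s,c\rangle}$. Up to an overall sign, the maps $\Theta\colon\Kh^{1,5}\to\Kh^{2,4}$ thus have matrices
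\[
\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}-1&1&0\\-1&0&1\\0&-1&1\end{pmatrix}.
\]
Their ranks over $\bQ$ are $3$ and $2$. The other two nonzero components of $\Theta$ have rank one for both links.

(3) If $\Theta^g\ne0$, then for any diagram some path of $g$ M\"obius edges has nonzero composite. A M\"obius surgery affects only one circle, and two surgeries on the same circle give the factor $x^2=0$. So the initial state of the path has M\"obius bands on $g$ different circles. On an oriented surface, a M\"obius band leaves its circle on one side and returns on the other. A regular neighbourhood of the circle and the band is therefore a punctured torus. These $g$ punctured tori are disjoint, which gives the bound.

For the split union of $g$ virtual Hopf links, which lies on a surface of genus $g$, we have $d_0=0$ and all pairs of bands are exceptional. The $g$ edge maps commute, so in the all-zero state $\Theta^g(1\ot\dots\ot1)=\pm g!\,x\ot\dots\ot x$.
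\end{proof}

The links in (2) are connected sums formed along different components, as in Wehrli's examples of mutants \cite{We}. The two matrices agree modulo $2$, and $\Theta^2$ vanishes modulo $2$. So neither the distinction in (2) nor the bound in (3) for $g\geq2$ can be seen from $\Theta$ in characteristic two. I do not know whether the examples in (2) and (3) can be replaced by knots.

\subsection{Link homologies over fields}

Axiom (E4) was derived using our particular rule for signs. We now show that no other rule avoids it. As in the edge assignments of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}, the obstruction is a cocycle condition on the cube.

\begin{prop}\label{prop:five}
Let $R$ be a field of characteristic other than two. Form the maps $S_b$ from Khovanov's algebra and \eqref{eq:new} with $\mu=1$. There is a diagram with five crossings for which no rescaling of the edges by nonzero scalars makes all faces anticommute.
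\end{prop}

\begin{proof}
Axioms (E1)--(E3) hold, so Proposition~\ref{prop:commute} applies. The composites around a face vanish in its cases (10) and (11). They are nonzero in all other cases; in case (5) this is because $m\Delta(1)=2x$. Call a face \emph{ordinary} if it is not exceptional and not of type (10) or (11).

Suppose that a rescaling exists. To an oriented face assign the product of the scalars along its boundary, inverting those of the edges traversed backwards. This \emph{holonomy} must be $1$ for an ordinary face and $-1$ for an exceptional one. The product of the holonomies over the oriented boundary of any $3$--cube is $1$.

Take a state $s$ consisting of one circle with five bands, drawn as chords. The chords $b_1,e,b_2$ are parallel, with $e$ in the middle. The chords $b_3$ and $z$ cross each other and cross all of the first three. Let $e$ be a split and the other four be M\"obius bands. Choose the diagram so that in $s$ the crossing $z$ is $1$--smoothed and the others are $0$--smoothed. Thus the band $z$ points backwards in the cube. Write $f(b,c)$ for the holonomy of the face at $s$ spanned by $b$ and $c$, so that $f(c,b)=f(b,c)^{-1}$.

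Surgery on a M\"obius band reverses one of the arcs between its feet. A band crossing it changes from a split to a M\"obius band, or conversely. Two bands that both cross it change from crossing to not crossing, or conversely. Nothing else changes.

We claim that in each $3$--cube at $s$ spanned by $z,b_i,b_j$, the three faces not containing $s$ are ordinary. If $b_3$ is one of the bands, then all three cross one another. Surgery on any one turns the other two into splits, so the three faces are of the orientable types (1)--(5). For $z,b_1,b_2$, surgery on $z$ also leaves two splits. Surgery on $b_1$ leaves a split $z$ crossing a M\"obius band $b_2$. As $z$ points backwards, the initial vertex of this face has two circles, and the face is of type (8). The same holds with $b_1$ and $b_2$ exchanged. This proves the claim, and hence
\[
f(z,b_i)\,f(b_i,b_j)\,f(b_j,z)=1 .
\]
Multiplying these equations for $(i,j)=(1,2),(2,3),(3,1)$ gives
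\[
f(b_1,b_2)\,f(b_2,b_3)\,f(b_3,b_1)=1 .
\]
The last two faces are of type (9), so $f(b_1,b_2)=1$.

Now consider the $3$--cube at $s$ spanned by $b_1,b_2,e$. Its four faces involving $e$ are of type (7). The face opposite to $f(b_1,b_2)$ is exceptional, since surgery on $e$ separates $b_1$ from $b_2$. Hence $f(b_1,b_2)=-1$, a contradiction.
\end{proof}

\begin{thm}\label{thm:scalars}
Let $V$ be a rank-two Frobenius algebra over an algebraically closed field, with an algebra involution $\phi$ and an element $\theta$. Place $m$, $\Delta$ and multiplication by $\theta$ on the edges of the cube, using $\phi$ to reverse circles. Suppose that these maps are independent of the choices of orientation up to nonzero scalars. Suppose also that, for each diagram, the edges can be rescaled by nonzero scalars so that $d^2=0$. Then $(V,\phi,c\theta)$ is $\pi$--extended for some $c\neq0$ and some $\pi=\pm1$.
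\end{thm}

\begin{proof}
By the first hypothesis, $(\phi\ot\phi)\Delta\phi$ is a nonzero multiple of $\Delta$. Hence $\epsilon\phi=\pi\epsilon$ for some scalar $\pi$, and $\pi^2=1$ because $\phi$ is an involution. Likewise $v\mapsto\theta\phi(v)$ is a multiple of $v\mapsto\theta v$, and taking $v=1$ gives (E2). A face of type (11) shows that $\theta^2$ is a nonzero scalar times $m(\phi\ot\Id)\Delta(1)$. So (E3) holds after rescaling $\theta$.

Suppose that (E4) fails. Then $\theta\neq0$, the characteristic is not two, and $\pi=-1$. By (E1), $\epsilon(1)=0$ and $\phi\ne\Id$. So $V$ has a basis $1,x$ with $\phi(x)=-x$, and $x^2$ is a scalar because $\phi$ fixes it. Axiom (E2) gives $\theta x=0$. Hence $x^2=0$, and $\theta$ is a nonzero multiple of $x$. Up to scalars on the edges, these are the maps of Proposition~\ref{prop:five}, which contradicts the second hypothesis.
\end{proof}

\end{document}
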